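\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newdefinition{definition}{Definition}
\newdefinition{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{frontmatter}

\title{Finite Size Corrections for Non-Gaussian Wishart and Double Wishart Matrices:\\ Universality to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W_1$ and $W_2$ be independent $n\times n$ sample covariance matrices, built from real or complex i.i.d.\ entries that have all moments and may be discrete. We prove that smooth hard-edge statistics of $(W_1+W_2)^{-1}W_1$ are obtained from those of the Jacobi ensemble, to every order in $1/n$, by applying a series of differential operators. The operators are polynomials in infinitesimal changes of the spectral variable, and do not depend on the statistic. The same holds for $W_1$ alone, where a single series governs the hard edge, the soft edges and the energy-averaged bulk. If the entry law of the first sample dominates a multiple of Lebesgue measure on some ball, the hard-edge expansions extend to the distribution functions of the extreme eigenvalues. The first correction is then a change of scale determined by a fourth cumulant, while the second in general is not. The proof shows that the formal Edgeworth series of the data matrix is an asymptotic series for local statistics. It uses local laws and classical invariant theory, and needs neither Dyson Brownian motion nor determinantal formulas.
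\end{abstract}

\end{frontmatter}

\section{Introduction}

The double Wishart matrix $(W_1+W_2)^{-1}W_1$ arises in two-sample testing, multivariate analysis of variance and signal detection in coloured noise. Its extreme eigenvalues serve there as test statistics. For Gaussian data its spectrum is a Jacobi ensemble, and that of $W_1$ is a Laguerre ensemble. In applications the dimension is finite and the data are rarely Gaussian. One therefore wants to know the corrections to the limit laws, and how much of their structure is universal.

The Gaussian case is well understood. Let $W_a$ be complex with $n+\alpha_a$ degrees of freedom, where $\alpha_1,\alpha_2$ are fixed. Moreno-Pozas, Morales-Jimenez and McKay \cite{MMM} conjectured, and proved in several cases, that the smallest eigenvalue $\phi_1$ satisfies
\begin{equation}\label{eq:gauss}
\PP(n^2\phi_1\le x)=F_\infty(x)+\frac{\alpha_1+\alpha_2}{n}\,xF_\infty'(x)+O(n^{-2}),
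\qquad F_\infty(x)=1-e^{-x}\det\big[I_{i-j}(\sqrt{4x})\big]_{i,j\le\alpha_1}.
\end{equation}
This has the same form as the Laguerre correction \cite{EGP,PS,Bo16,FT}, and they asked whether such universality persists at second and higher orders. The conjecture has since been settled \cite{FL,Winn}; by \cite[Theorem 1.1]{Winn}, \eqref{eq:gauss} holds uniformly for $x$ in compact sets. Complete expansions are known at the hard edge of Jacobi ensembles with even $\beta$ \cite{FRS}, and at the soft edge of the Laguerre unitary ensemble \cite{Bo24}.

Much less is known for non-Gaussian data. For a single Wishart matrix, the limit laws are universal at the hard edge \cite{TV}, and in the bulk and at the soft edges \cite{PY}. Rates of convergence appear in \cite{Wang,SX}. Edelman, Guionnet and P\'ech\'e \cite{EGP} found the $1/n$ correction at the hard edge for complex entries with a Gaussian component. He and Cheng \cite{HC}, in proving the Spielman--Teng conjecture, obtained a one-sided bound with a $1/n$ term in the far lower tail for sign matrices. Table \ref{tab} collects the closest results.

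\begin{table}[t]
\centering
\caption{Earlier results on finite size effects.}\label{tab}
\begin{tabular}{l|l|l|c}
\hline
Model & Entries & Precision & \\ \hline
Double Wishart, hard edge & Gaussian & first order & \cite{MMM,FL,Winn}\\
Double Wishart, hard edge & complex Gaussian & all orders & \cite{FRS}\\
Wishart, hard edge & complex, Gaussian divisible & first order & \cite{EGP}\\
Wishart, hard edge & general & polynomial rate & \cite{TV,Wang}\\
Wishart, soft edge & general & rate $n^{-1/3+\varepsilon}$ & \cite{SX}\\ \hline
\end{tabular}
\end{table}

We determine the effect of the entry distribution at all orders. The higher corrections depend on the moments of the entries, but their structure is universal: each is obtained from the Gaussian ensemble by infinitesimal changes of the spectral variable.

Several of our tools are borrowed. They are the cumulant expansion \cite{KKP}, interpolation by mixtures \cite{KY}, the gain from indices of odd multiplicity \cite{SX}, fluctuation averaging \cite{EKY}, and integration by parts after a Nummelin splitting \cite{BC}. A proof of leading-order universality without Dyson Brownian motion, based on loop equations, was given by Bourgade and Huang \cite{BH}. The main new step here is Lemma \ref{lem:decay}. It uses approximate rotation invariance to trade repeated derivatives in one entry for derivatives along cycles of entries, and then identifies the latter with changes of variable. This removes the need for moment matching.

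\subsection{Basic Definitions}

A quantity is \emph{negligible} if it is $O(n^{-C})$ for every $C$. An event holds \emph{with high probability} if its complement has negligible probability. We write $A\prec B$, or $A=O_\prec(B)$, if $|A|\le n^\varepsilon B$ with high probability for every $\varepsilon>0$. We use this notation for deterministic quantities too, and all bounds are uniform in matrix indices. When $B$ is a power of $n$ and $\E|A|^2\le n^C$, the bound passes to expectations. A partition $\lambda$ has size $|\lambda|$ and $\ell(\lambda)$ parts.

\subsection{Models}

Let $\beta=1$ for real data and $\beta=2$ for complex data. For $a=1,2$, let $X_a$ be independent $n\times m_a$ matrices with i.i.d.\ entries $\xi_a$ of law $\mu_a$. We assume that all moments are finite, that $\E\xi_a=0$ and $\E|\xi_a|^2=1$, and that $\E\xi_a^2=0$ if $\beta=2$. The dimensions are
\[
m_a=y_an+\alpha_a\ge n,
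\]
with $y_a\ge1$ and $\alpha_a$ fixed, and $n\to\infty$ through values for which these are integers. Put $W_a=X_aX_a^*$. We consider two models, with eigenvalues $\phi_1\le\dots\le\phi_n$.
\begin{itemize}
\item In the \emph{Wishart model} there is one block, $X=X_1$. The $\phi_i$ are the eigenvalues of $W_1/n$, and $\sigma(t)=t$.
\item In the \emph{double Wishart model} there are two blocks, $X=[X_1\ X_2]$. The $\phi_i$ are the eigenvalues of $(W_1+W_2)^{-1}W_1$, and $\sigma(t)=t(1-t)$. We set all $\phi_i=0$ if $W_1+W_2$ is singular.
\end{itemize}
Sums over $a$ run over the blocks present. Define
\[
\kappa_a=\E|\xi_a|^4-1-2/\beta,\qquad \kappa=\sum_a\kappa_a/y_a .
\]
Let $\gamma$ be the standard real or complex Gaussian law, and let $\E_0$ denote expectation for Gaussian data of the same dimensions. Under $\E_0$ the eigenvalue density is proportional to
\begin{equation}\label{eq:jpdf}
\prod_{i<j}|\phi_i-\phi_j|^\beta\prod_i\phi_i^{\beta(m_1-n+1)/2-1}\times
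\begin{cases}
\prod_ie^{-\beta n\phi_i/2}&\text{(Wishart)},\\
\prod_i(1-\phi_i)^{\beta(m_2-n+1)/2-1}&\text{(double Wishart)}.
\end{cases}
\end{equation}
The corrections will be expressed through the vector fields
\[
V_k=\sum_{i=1}^n\phi_i^{k-1}\sigma(\phi_i)\frac{\partial}{\partial\phi_i}\quad(k\ge1),
\qquad V_\lambda=V_{\lambda_1}\cdots V_{\lambda_{\ell(\lambda)}}.
\]
Their linear span is closed under commutators.

\begin{remark}
Exchanging $X_1$ and $X_2$ reflects the double Wishart spectrum about $1/2$. Each result below on the smallest eigenvalues when $y_1=1$ therefore gives one on the largest eigenvalues when $y_2=1$.
\end{remark}

\subsection{Expansions of local statistics}

Fix $f\in C_c^\infty(\R,\R^r)$ and a smooth function $\Psi:\R^r\to\R$ whose derivatives of every order grow at most polynomially. Write
\[
\Phi_{E,\eta}=\Psi\Big(\sum_if\big((\phi_i-E)/\eta\big)\Big).
\]
A \emph{local statistic of exponent $\delta$} is one of the following.
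\begin{itemize}
\item \emph{Hard edge} (either model, $y_1=1$): $\Phi=\Phi_{0,n^{-2}}$, with $\delta=1$.
\item \emph{Soft edge} (Wishart): $\Phi=\Phi_{E,n^{-2/3}}$, where $E=(1\pm\sqrt{y_1})^2>0$, with $\delta=1/3$.
\item \emph{Bulk} (Wishart): $\Phi=\int w(u)\,\Phi_{E+un^{\delta-1},\,1/n}\,du$, with any $\delta\in(0,1]$. Here $w\in C_c^\infty(\R)$, and the energies stay in a compact subset of $(0,\infty)$.
\end{itemize}

\begin{theorem}\label{thm:main}
For each model there are operators $\U_0=1,\U_1,\U_2,\dots$ such that, for every local statistic $\Phi$ of exponent $\delta$ and every $K\ge1$,
\begin{equation}\label{eq:main}
\E\,\Phi=\sum_{k=0}^{K-1}n^{-k}\,\E_0[\U_k\Phi]+O_\prec(n^{-\delta K}).
\end{equation}
For $k\ge1$, $\U_k$ is a finite linear combination of the $V_\lambda$ with $1\le\ell(\lambda)\le k$. Its coefficients depend only on $\beta$, the $y_a$, the $\alpha_a$ and, polynomially, on finitely many moments of the $\mu_a$. The $k$th term of \eqref{eq:main} is $O_\prec(n^{-\delta k})$.
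\end{theorem}

No smoothness, symmetry or moment matching is assumed, so sign matrices are included. The case $K=1$, $\delta=1$ already gives universality with error $n^{-1+\varepsilon}$ at the hard edge and in the bulk. The first two operators are as follows.

\begin{proposition}\label{prop:explicit}
In the Wishart model, $\U_1=\frac\kappa2\big(V_2-(1+y_1)V_1\big)$. In the double Wishart model, with $y=y_1+y_2$,
\[
\U_1=\frac\kappa2\Big(yV_2-\Big(y_1+\frac{y_2-y_1}{y}\Big)V_1\Big)+\frac{\kappa_2-\kappa_1}{y}\,V_1 .
\]
In both models, $\U_2-\frac12\U_1^2-\frac\kappa2V_1^2$ is a linear combination of the $V_k$.
\end{proposition}

\subsection{Extreme eigenvalue distributions}

To pass from smooth statistics to distribution functions we use Doeblin's condition:
\begin{equation}\tag{D}
\mu_1\ \text{dominates a positive multiple of Lebesgue measure on some ball of }\R^\beta .
\end{equation}
It allows atoms, and it holds for uniform, gamma and Gaussian divisible laws. Nothing is required of $\mu_2$ beyond our standing assumptions. Fix $j\ge1$, let $F_n(x)=\PP(n^2\phi_j\le x)$, and let $F_n^0$ be the same function for Gaussian data. Write $\vartheta=x\,d/dx$.

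\begin{theorem}\label{thm:cdf}
In either model, assume $y_1=1$ and {\rm(D)}. There are differential operators $\mathcal D_k$ with polynomial coefficients, independent of $n$ and $j$, such that for every $K$,
\[
F_n(x)=F_n^0(x)+\sum_{k=1}^{K-1}n^{-k}\,\mathcal D_kF_n^0(x)+O_\prec(n^{-K}),
\]
uniformly on compact subsets of $(0,\infty)$. On such sets every derivative of $F_n^0$ is $O_\prec(1)$. Moreover, for a constant $c$,
\[
\mathcal D_1=\kappa_1\vartheta,\qquad \mathcal D_2=\tfrac12(\kappa_1^2+\kappa)\,\vartheta^2+c\,\vartheta .
\]
\end{theorem}

By Taylor's formula, for another constant $c'$,
\begin{equation}\label{eq:second}
F_n(x)=F_n^0\Big(x\Big(1+\frac{\kappa_1}{n}+\frac{c'}{n^2}\Big)\Big)+\frac{\kappa}{2n^2}\,\vartheta^2F_n^0(x)+O_\prec(n^{-3}).
\end{equation}
Inserting \eqref{eq:gauss} gives its non-Gaussian form.

\begin{corollary}
In the complex double Wishart model with $y_1=y_2=1$, under {\rm(D)},
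\[
\PP(n^2\phi_1\le x)=F_\infty(x)+\frac{\alpha_1+\alpha_2+\kappa_1}{n}\,xF_\infty'(x)+O_\prec(n^{-2}).
\]
\end{corollary}

Thus the first correction is universal up to a change of scale, and does not see the law of the second sample. The second correction sees both samples, and cannot in general be absorbed into the scale. For instance, if $\alpha_1=0$ in the corollary, then $F_n^0(x)=1-(1-x/n^2)^{nm_2}$. Here $\vartheta F_n^0\to xe^{-x}$, whereas $\vartheta^2F_n^0\to x(1-x)e^{-x}$.

We do not treat the bulk at a fixed energy, the double Wishart model away from its hard edges, or distribution functions without (D).

\section{Graphs and Edgeworth Series}\label{sec:graphs}

This section uses no spectral theory. It gives a criterion for the formal Edgeworth series of a function of $X$ to be asymptotic.

\subsection{Additional Definitions}

An \emph{edge} $e$ is a position $(i,j)$ in $X$, together with a sign if $\beta=2$. We write $X_e=X_{ij}$, or $X_e=\overline{X_{ij}}$ if the sign is negative. Put $\partial_e=\partial/\partial X_e$, a Wirtinger derivative if $\beta=2$, and $D_e=\sqrt n\,\partial_e$.

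A \emph{graph} $\Gamma$ is a multiset of edges, viewed as a bipartite multigraph on the rows and columns that it meets. Its number of edges $|\Gamma|$ is always bounded as $n\to\infty$. It has $c(\Gamma)$ components, $o(\Gamma)$ vertices of odd degree, and $|\Gamma|_2$ edges in the second block. Put $D^\Gamma=\prod_{e\in\Gamma}D_e$. A \emph{bundle} is a collection of edges at one position. A \emph{cycle} is a connected graph with two edges at each vertex, of opposite signs if $\beta=2$. Cycles of length two are allowed.

A \emph{word field} in block $a$ is a matrix $v=(W_{a_1}/n)\cdots(W_{a_k}/n)X_a$ with $k\ge0$, extended by zero on the other block. We write
\[
\partial^\ell\Phi[v_1,\dots,v_\ell]=\sum_{p_1,\dots,p_\ell}(v_1)_{p_1}\cdots(v_\ell)_{p_\ell}\,\frac{\partial^\ell\Phi}{\partial X_{p_1}\cdots\partial X_{p_\ell}},
\]
where the $p_i$ run over positions.

For $t\in[0,1]$ put $\mu_a^t=(1-t)\gamma+t\mu_a$. Let $\E_t$ denote expectation when block $a$ has i.i.d.\ entries of this law. Since all moments are finite, we can fix $R_n\prec1$ such that $\gamma$ and the $\mu_a$ give negligible mass to $\{|z|>R_n\}$. A \emph{test ensemble} is a random matrix with independent entries, as follows. A bounded number of entries are \emph{frozen}, that is, equal to constants of modulus at most $R_n$. Every other entry of block $a$ has law $\mu_a^t$, where $t$ may depend on the entry. All bounds are uniform over test ensembles with a given number of frozen entries.

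\begin{definition}
Let $\Phi(X)$ be smooth, with $\Phi$ and its partial derivatives of order $k$ bounded by $C_k(n+\|X\|)^{C_k}$. Suppose that it is invariant under $X_a\mapsto UX_aU_a$ for all orthogonal ($\beta=1$) or unitary ($\beta=2$) matrices $U,U_a$. We call $\Phi$ \emph{$\delta$-regular} if
\begin{itemize}
\item[(R1)] $\E D^\Gamma\Phi\prec1$ for every nonempty $\Gamma$, in every test ensemble;
\item[(R2)] $\E_t\,\partial^\ell\Phi[v_1,\dots,v_\ell]\prec n^{(1-\delta)\ell}$ for all $\ell\ge1$ and all word fields, uniformly in $t$.
\end{itemize}
\end{definition}

Throughout this section $\Phi$ is smooth, polynomially bounded and invariant in this sense, and satisfies (R1). We put $T_\Gamma=\E_tD^\Gamma\Phi$. This number is unchanged by permuting rows, or columns within a block.

\subsection{Identities}

For a complex measure $\nu$ on $\R^\beta$, let $M_\nu=\int e^{z\cdot\nabla}d\nu(z)$, regarded as a formal series in the derivatives. We write $M_\nu(p)$ when it acts on the entry at position $p$. Braces $\{\cdot\}_{<K}$ retain the terms of total degree less than $K$.

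\begin{lemma}\label{lem:swap}
In a test ensemble without frozen entries, let distinct positions $p_1,\dots,p_r$ carry the laws $\nu_1,\dots,\nu_r$. Let $\E'$ denote integration after each $\nu_i$ is replaced by a complex measure $\nu_i'$ with $|\nu_i'|\le C(1+|z|)^C(\gamma+\sum_a\mu_a)$. Then for every $\Gamma$ and $K\ge1$,
\[
\E'D^\Gamma\Phi=\E\Big[\Big\{\prod_{i=1}^r\frac{M_{\nu_i'}(p_i)}{M_{\nu_i}(p_i)}\Big\}_{<K}D^\Gamma\Phi\Big]+O_\prec(n^{-K/2}).
\]
\end{lemma}

\begin{proof}
Let $f(z)$ be the expectation of $D^\Gamma\Phi$ with the $r$ entries set equal to $z$. For a polynomial $P$ we have $\int P\,d\nu=(M_\nu P)(0)$. Hence the formula is exact for the Taylor polynomial of $f$ at $0$ of degree $K-1$. By (R1), the remainder and its derivatives of order less than $K$ are $O_\prec(n^{-K/2})$ when $\max_i|z_i|\le R_n$. The other values of $z$ contribute negligibly, by the polynomial bound on $\Phi$.
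\end{proof}

We often use this as follows. Suppose that the laws at a set of positions are interpolated linearly, as $\nu_p+u(\tilde\nu_p-\nu_p)$. The $r$th derivative in $u$ of an expectation is the sum of $\E'$ over ordered $r$-tuples of distinct positions in the set, with $\nu_i'=\tilde\nu_{p_i}-\nu_{p_i}$. All our laws share their moments up to order two. Hence Lemma \ref{lem:swap} adds to $\Gamma$ a bundle of $k_i\ge3$ edges at each $p_i$, with a coefficient $O(n^{-k_i/2})$.

The next lemma relates cycles to word fields.

\begin{lemma}\label{lem:cycle}
Let $\Gamma$ be a vertex-disjoint union of $\ell$ cycles. Mark one edge in each, positive if $\beta=2$. There are word fields $v_1,\dots,v_\ell$, in the blocks of the marked edges, such that for every $K$,
\[
n^{-\ell}\,\E_t\,\partial^\ell\Phi[v_1,\dots,v_\ell]=a_nT_\Gamma+\sum O(n^{-g})\,T_{\Gamma'}+O(n^{-K}).
\]
Here $a_n$ has a positive limit and the sum is finite. In each of its terms, $2g$ is a nonnegative integer, $\Gamma'$ contains $\ell$ edges in the blocks of the marked edges, and
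\[
c(\Gamma')\ge\ell-g,\qquad |\Gamma'|<|\Gamma|\ \text{ if }g=0 .
\]
Every tuple of word fields arises in this way.
\end{lemma}

\begin{proof}
Consider all labellings, injective or not, of the row vertices of $\Gamma$ by rows and of its column vertices by columns of the same block. Form the sum
\begin{equation}\label{eq:label}
n^{-|\Gamma|}\sum_{\text{labellings}}\E_t\Big[\prod_{e\text{ unmarked}}\big(\sqrt n\,\overline{X_e}\big)\ \Big(\prod_{e\text{ marked}}D_e\Big)\Phi\Big].
\end{equation}
The unmarked edges of a cycle of length $2k$ form a path. Summing over its inner vertices gives an entry of a product $W_{a_1}\cdots W_{a_{k-1}}X_a$, and every such product occurs. So \eqref{eq:label} is the left side of the claim.

Group the labellings by their pattern of coincidences. Suppose that the image of $\Gamma$ has $\bar v$ vertices and $\bar c$ components, and that position $p$ carries $a_p$ unmarked edges. At each $p$ with $a_p\ge1$, apply Lemma \ref{lem:swap} with $\nu'$ equal to the entry law times the monomial at $p$. This replaces the monomial by $k_p$ derivatives. If $a_p=1$, then $k_p\ge1$, and the term with $k_p=1$ replaces $\overline{X_e}$ by exactly $\partial_e$. The result is a sum of terms $O(n^{-g})T_{\Gamma'}$, where $\Gamma'$ consists of the marked edges and the new ones. Since $|\Gamma|=\ell+\sum a_p$,
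\[
g=|\Gamma|-\bar v-\tfrac12\sum_p(a_p-k_p)=\ell-\bar v+\tfrac12\sum_p(a_p+k_p).
\]
Each position with $a_p\ge1$ has $a_p+k_p\ge2$. These positions connect each component of the image, so there are at least $\bar v-\bar c$ of them. Thus $g\ge\ell-\bar c\ge0$. Every component of the image contains a marked edge, so $c(\Gamma')\ge\bar c\ge\ell-g$.

If $g=0$, then $|\Gamma'|=\ell+\sum k_p=2\bar v-|\Gamma|$. This is less than $|\Gamma|$ unless the labelling is injective. For an injective labelling, $g=0$ forces every $k_p=1$, which gives $a_nT_\Gamma$.
\end{proof}

Now select $k$ rows, and $k$ columns in each block. Let $\widetilde T_\Gamma$ be defined like $T_\Gamma$, except that all entries in the selected rows and columns are Gaussian. A \emph{splitting} $\pi$ of $\Gamma$ pairs the edges at every vertex, matching opposite signs if $\beta=2$. Giving each pair its own vertex produces a disjoint union of cycles $\Gamma_\pi$, with $|\Gamma_\pi|=|\Gamma|$ and $c(\Gamma_\pi)\ge c(\Gamma)$. There are no splittings if $o(\Gamma)>0$.

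\begin{lemma}\label{lem:split}
Let $|\Gamma|\le k$, and place $\Gamma$ and each $\Gamma_\pi$ on selected vertices. Then $\widetilde T_\Gamma=\sum_\pi\widetilde T_{\Gamma_\pi}$.
\end{lemma}

\begin{proof}
Both $\Phi$ and the modified law are invariant under orthogonal (unitary) transformations of the selected rows, and of the selected columns of each block. Fix the signs and blocks of the edges. Then $\widetilde T$, as a function of their row and column indices, is an invariant tensor. By the first fundamental theorem of invariant theory \cite{Weyl}, it equals $\sum_\pi c_\pi\delta_\pi$. Here $\pi$ pairs the row indices and, within each block, the column indices, matching opposite signs if $\beta=2$. The tensor $\delta_\pi$ is the indicator that paired indices agree. At indices that agree exactly along the pairs of $\pi$, only one term survives, so $c_\pi=\widetilde T_{\Gamma_\pi}$. Now evaluate at the indices of $\Gamma$.
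\end{proof}

\subsection{Asymptotics}

As an illustration, take the real Wishart model with a symmetric entry law. The leading term of $\frac{d}{dt}\E_t\Phi$ is $\frac{\kappa_1y_1}{24}T_\Gamma$, where $\Gamma$ is a bundle of four edges. Condition (R1) bounds this only by $O_\prec(1)$, which is why comparison arguments usually match four moments. Making $O(n)$ entries Gaussian changes it by only $O_\prec(n^{-1/2})$. Lemma \ref{lem:split} then gives $T_\Gamma\approx3T_{\Gamma_1}+6T_{\Gamma_2}$, where $\Gamma_1$ is a pair of $2$-cycles and $\Gamma_2$ is a $4$-cycle. Both terms are small, by Lemma \ref{lem:cycle} and (R2). In general we have the following bound.

\begin{lemma}\label{lem:decay}
Let $\Phi$ be $\delta$-regular, with $0<\delta\le1/4$. For every nonempty $\Gamma$, uniformly in $t$,
\[
T_\Gamma\prec n^{-\wt(\Gamma)},\qquad \wt(\Gamma)=\delta\,c(\Gamma)+\tfrac12\,o(\Gamma).
\]
\end{lemma}

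\begin{proof}
We prove $T_\Gamma\prec n^{-\min(\wt(\Gamma),b)}$ for all nonempty $\Gamma$, by induction on $b=0,\frac12,1,\dots$. The case $b=0$ is (R1). Assume the bound for $b$. Call a quantity \emph{admissible} for $\Gamma$ if it is $O_\prec(n^{-\min(\wt(\Gamma),b+1/2)})$. Then
\begin{equation}\label{eq:adm}
n^{-g}T_{\Gamma'}\ \text{is admissible for }\Gamma\ \text{ if }\ g\ge\tfrac12\ \text{ and }\ g+\wt(\Gamma')\ge\wt(\Gamma).
\end{equation}

We first show that $\widetilde T_\Gamma-T_\Gamma$ is admissible for every $\Gamma$. Interpolate linearly the laws of the $O(n)$ entries in the selected rows and columns. By Lemma \ref{lem:swap}, the $r$th derivative is $O_\prec(n^{r-3r/2})$ along the whole interpolation. We may therefore use a finite Taylor expansion at the starting point. Its nonconstant terms arise by adding one or more bundles to $\Gamma$. Add them one at a time; a bundle of $k\ge3$ edges is of one of two kinds.
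\begin{itemize}
\item It has an endpoint outside the current graph. There are $O(n)$ such positions, so the total factor is $O(n^{1-k/2})=O(n^{-1/2})$. Neither $c$ nor $o$ decreases.
\item Both endpoints are in the current graph. There are $O(1)$ such positions, so the total factor is $O(n^{-3/2})$. The weight drops by at most $\delta+1\le3/2$.
\end{itemize}
Hence \eqref{eq:adm} applies to every term.

We now show that $T_\Gamma$ is admissible, by a second induction on $|\Gamma|$. Suppose first that $\Gamma$ is a disjoint union of $\ell$ cycles, so that $\wt(\Gamma)=\delta\ell$. In Lemma \ref{lem:cycle}, the left side is $O_\prec(n^{-\delta\ell})$ by (R2), and every $\Gamma'$ has $\wt(\Gamma')\ge\delta\ell-g$. Terms with $g>0$ are admissible by \eqref{eq:adm}. Terms with $g=0$ have fewer edges and are admissible by the second induction. So $T_\Gamma$ is admissible.

For any other graph with the same number of edges, Lemma \ref{lem:split} gives
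\[
T_\Gamma=(T_\Gamma-\widetilde T_\Gamma)+\sum_\pi(\widetilde T_{\Gamma_\pi}-T_{\Gamma_\pi})+\sum_\pi T_{\Gamma_\pi}.
\]
If a splitting exists, then $o(\Gamma)=0$ and $\wt(\Gamma_\pi)\ge\wt(\Gamma)$. So every term is admissible.
\end{proof}

Let $\mathcal E_k$ be the part of degree $k$ of $\prod_pM_{\mu_{a(p)}}(p)/M_\gamma(p)$, where $a(p)$ is the block of $p$. Thus $\mathcal E_0=1$, and $\sum_k\E_0[\mathcal E_k\Phi]$ is the formal Edgeworth series of $\E\,\Phi$.

\begin{proposition}\label{prop:edge}
Let $\Phi$ be $\delta$-regular, with $0<\delta\le1/4$. For all $k,L\ge1$,
\begin{equation}\label{eq:edge}
\E_0[\mathcal E_k\Phi]\prec n^{-\delta k/4},\qquad
\E\,\Phi=\sum_{k<L}\E_0[\mathcal E_k\Phi]+O_\prec(n^{-\delta L/4}).
\end{equation}
The first bound needs {\rm(R1)} and {\rm(R2)} only when all unfrozen entries are Gaussian.
\end{proposition}

\begin{proof}
Expand $\frac{d^r}{dt^r}\E_t\Phi$ by Lemma \ref{lem:swap}, and build each resulting graph one bundle at a time. Take into account the number of positions, the coefficient $n^{-k/2}$, and the change of weight in Lemma \ref{lem:decay}. A bundle of $k\ge3$ edges then contributes a factor $n^{-g}$, where
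\begin{equation}\label{eq:gain}
g\ge\begin{cases}
k/2-2+\delta+\mathbf 1_{k\text{ odd}}&\text{if both endpoints are new},\\
k/2-1&\text{if one is new},\\
k/2-\delta-\mathbf 1_{k\text{ odd}}&\text{if neither is new}.
\end{cases}
\end{equation}
In each case $g\ge\delta k/4$. So the terms with $k$ edges in total sum to $O_\prec(n^{-\delta k/4})$. At $t=0$ this is the first bound, and its proof involves only Gaussian entries.

It also follows that the $r$th derivative is $O_\prec(n^{-3\delta r/4})$, uniformly in $t$. Apply Taylor's formula on $[0,1]$ with remainder of order $L$. At $t=0$, the terms of total degree $k<L$ add up to $\E_0[\mathcal E_k\Phi]$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We use the following known results. They concern a matrix $X$ with dimensions comparable to $n$, whose entries are independent and centred, with unit variance and uniformly bounded moments. Put
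\[
H=\frac1{\sqrt n}\begin{pmatrix}0&X\\X^*&0\end{pmatrix},\qquad G(z)=(H-z)^{-1}.
\]
\begin{itemize}
\item[(L1)] The entries of $(XX^*/n-z)^{-1}$ and $(X^*X/n-z)^{-1}$ are $O_\prec(1)$, for $z$ in a compact set not containing $0$ and $\im z\ge n^{-1+\varepsilon}$ \cite[Theorem 2.4]{BEKYY}.
\item[(L2)] If $X$ is square, then $G_{ij}(z)=m_{\rm sc}(z)\delta_{ij}+O_\prec((n\im z)^{-1/2})$ for $|z|\le10$ and $\im z\ge n^{-1+\varepsilon}$. Here $m_{\rm sc}$ is the Stieltjes transform of the semicircle law \cite[Theorem 1.1]{AEK}.
\item[(L3)] For $k\le n/2$, the $k$th eigenvalue of $XX^*/n$ from a soft edge is within $O_\prec(k^{-1/3}n^{-2/3})$ of its Marchenko--Pastur quantile \cite[Theorem 2.10]{BEKYY}.
\end{itemize}
By (L3), $\|X_a\|\le C\sqrt n$ and $W_1+W_2\ge cn$ with high probability. Also, only $O_\prec(1)$ Wishart eigenvalues lie within $O(n^{-2/3})$ of a soft edge. These facts hold in every test ensemble, because freezing is a perturbation of bounded rank and of norm $O_\prec(1)$.

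In the double Wishart model put $\chi=\chi_0(n^{-1}\Tr(W_1+W_2)^{-1})$, where $\chi_0$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty]$. In the Wishart model put $\chi=1$. With high probability, $\chi=1$ near $X$. Multiplying by $\chi$ makes our statistics smooth, invariant and polynomially bounded functions of $X$, and changes their expectations negligibly.

\subsection{Construction of the operators}\label{sec:ops}

Let $s_j=\sum_i\phi_i^j$ and $\bar s_j=s_j-\E_0s_j$. Gaussian integration by parts turns $\mathcal E_k$ into multiplication by a polynomial in $X$ of degree at most $k$. Let $h_k$ be its conditional expectation given the eigenvalues. For a polynomially bounded function $\Phi$ of the eigenvalues, $\E_0[\mathcal E_k(\chi\Phi)]=\E_0[h_k\Phi]$ up to a negligible error.

We claim that $h_k$ is a polynomial in the $s_j$, of degree at most $k/2$ in the $\phi_i$, with coefficients rational in $n$. Average over the invariance group. By the Weingarten formula \cite{CS}, the average of a monomial of degree $2d$ is a combination of products of traces of words in the $W_a$. The words have total length $d$, and the coefficients are rational in the dimensions. Odd monomials average to zero. This proves the claim in the Wishart model.

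In the double Wishart model put $W=W_1+W_2$ and $J_a=W^{-1/2}W_aW^{-1/2}$. By the polar decomposition of $X$, the Wishart matrix $W$ is independent of $J_1=I-J_2$. Since $\Tr(W_{a_1}\cdots W_{a_r})=\Tr(J_{a_1}W\cdots J_{a_r}W)$, Wick's formula for $W$ proves the claim.

Next we integrate by parts in \eqref{eq:jpdf}. Write $v_k(t)=t^{k-1}\sigma(t)$, and let $\varpi$ be the one-body weight. There are no boundary terms, and the adjoint of $V_k$ is
\[
V_k^*q=-V_kq-q\Big(\sum_i\frac{(v_k\varpi)'(\phi_i)}{\varpi(\phi_i)}+\beta\sum_{i<j}\frac{v_k(\phi_i)-v_k(\phi_j)}{\phi_i-\phi_j}\Big).
\]
Hence $\E_0[V_\lambda\Phi]=\E_0[q_\lambda\Phi]$, where $q_\lambda=V_\lambda^*1$. This is a polynomial in the $s_j$ and $n$, of degree at most $|\lambda|$ in the $\phi_i$.

We will expand $h_k$ in the $q_\lambda$, and bound the coefficients by testing against $\Phi_{\lambda'}=\prod_i\bar s_{\lambda_i'}$. Each $s_j$ is the trace of a product of matrices among $X_a/\sqrt n$, $X_a^*/\sqrt n$ and $(W/n)^{-1}$, all of bounded norm with high probability. A derivative $D_e$ inserts a matrix of rank one and norm one, so $D^\Gamma s_j\prec1$ for nonempty $\Gamma$. Derivatives of $s_j$ along word fields are $O_\prec(n)$. The gradient of $s_j$ has Euclidean norm $O_\prec(1)$, so the Gaussian Poincar\'e inequality in $L^p$, applied to $\chi s_j$, gives $\bar s_j\prec1$. Freezing entries changes $s_j$ by $O_\prec(n^{-1/2})$. Therefore
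\begin{equation}\label{eq:test}
n^{-\theta\ell(\lambda')}\chi\Phi_{\lambda'}\ \text{ is $\theta$-regular for Gaussian data, for every }\theta\in(0,\tfrac14].
\end{equation}
Indeed, $\ell$ word fields cost $n^{\min(\ell,\ell(\lambda'))}$, which is at most $n^{(1-\theta)\ell+\theta\ell(\lambda')}$.

Fix $d$. Index a matrix by the partitions with at most $d$ parts, each at most $d$:
\[
\mathsf M_{\lambda\lambda'}=n^{-(1-\theta)\ell(\lambda)-\theta\ell(\lambda')}\,\E_0[V_\lambda\Phi_{\lambda'}].
\]
Each $V_ks_j$ is a linear combination of power sums. So $V_\lambda\Phi_{\lambda'}\prec n^{\min(\ell(\lambda),\ell(\lambda'))}$, and $\mathsf M_{\lambda\lambda'}\to0$ when the lengths differ. Let $\rho$ be the limiting spectral law, which is the Marchenko--Pastur or the Wachter law \cite{Wachter}. Then
\[
n^{-1}\E_0V_ks_j\to g_{kj}=j\int t^{k+j-2}\sigma(t)\,d\rho(t).
\]
For equal lengths, $\mathsf M_{\lambda\lambda'}$ therefore tends to the permanent of $(g_{\lambda_i\lambda'_j})_{i,j}$. The matrix $(g_{kj}/j)$ is positive definite. Up to positive column factors, the permanents form the Gram matrix of its symmetric tensor power. Hence $\mathsf M$ has an invertible limit.

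In particular, the $q_\lambda$ with $|\lambda|\le d$ are linearly independent for large $n$. By counting dimensions, they form a basis of the symmetric polynomials of degree at most $d$. Thus
\begin{equation}\label{eq:hk}
h_k=\sum_{|\lambda|\le k/2}c_{k,\lambda}(n)\,q_\lambda ,
\end{equation}
with coefficients rational in $n$ and polynomial in the moments. For $k\ge1$ we have $c_{k,\emptyset}=\E_0h_k=0$. By \eqref{eq:edge} and \eqref{eq:test},
\[
\sum_\lambda c_{k,\lambda}\,n^{(1-\theta)\ell(\lambda)}\mathsf M_{\lambda\lambda'}\prec n^{-\theta k/4},
\qquad\text{so}\qquad c_{k,\lambda}\prec n^{-\theta k/4-(1-\theta)\ell(\lambda)}.
\]
Take $\theta$ small and use rationality; then take $\theta=1/4$. This gives
\begin{equation}\label{eq:coef}
c_{k,\lambda}=O(n^{-\ell(\lambda)}),\qquad c_{k,\lambda}=O(n^{-k/16}).
\end{equation}
Expanding each $c_{k,\lambda}$ in powers of $1/n$, we may therefore define the $\U_k$ by the identity of formal series
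\[
\sum_{k\ge0}n^{-k}\U_k=\sum_{k\ge0}\sum_\lambda c_{k,\lambda}(n)V_\lambda .
\]
By \eqref{eq:coef}, they have the form stated in Theorem \ref{thm:main}.

Suppose now that a statistic $\Phi$ satisfies
\begin{equation}\label{eq:todo}
\chi\Phi\ \text{is $\delta_0$-regular for some }\delta_0>0,\qquad V_{k_1}\cdots V_{k_\ell}\Phi\prec n^{(1-\delta)\ell}\ \text{ for all }k_1,\dots,k_\ell .
\end{equation}
For large $L$, \eqref{eq:edge} and \eqref{eq:hk} give $\E\Phi=\sum_{k<L}\sum_\lambda c_{k,\lambda}\E_0[V_\lambda\Phi]+O(n^{-K})$. Discarding the terms of order $n^{-K}$ and smaller in $c_{k,\lambda}$ costs $O_\prec(n^{-\max(K,\ell)+(1-\delta)\ell})=O_\prec(n^{-\delta K})$, where $\ell=\ell(\lambda)$. This proves \eqref{eq:main}, and the bound on its terms follows from \eqref{eq:todo}.

It remains to check \eqref{eq:todo}. For (R2) we use the following criteria.

\begin{lemma}\label{lem:R2}
Let $\Phi$ be a function of the eigenvalues such that $\chi\Phi$ is smooth, polynomially bounded and satisfies {\rm(R1)}.
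\begin{itemize}
\item[\rm(i)] In the Wishart model, {\rm(R2)} holds if $\E_t[V_{k_1}\cdots V_{k_\ell}\Phi]\prec n^{(1-\delta)\ell}$ for all $k_1,\dots,k_\ell$.
\item[\rm(ii)] In the double Wishart model, {\rm(R2)} holds with $\delta=1/2$ if $\E_tD^\Gamma(\chi\Phi)\prec n^{-|\Gamma|_2/2}$ for all nonempty $\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Differentiation along $(W_1/n)^{k-1}X_1$ acts as $(2/\beta)V_k$ on functions of the eigenvalues. It also maps word fields to constant multiples of word fields. So $\partial^\ell\Phi[v_1,\dots,v_\ell]$ is a combination of products of at most $\ell$ operators $V_k$ applied to $\Phi$.

(ii) The eigenvalues are unchanged when $X$ is multiplied on the left by an invertible matrix. Hence
\[
\Phi\big((I+A_1)X_1,(I+A_2)X_2\big)=\Phi\big(X_1,(I+A_1)^{-1}(I+A_2)X_2\big).
\]
Differentiate at $A_1=A_2=0$. This expresses $\partial^\ell\Phi[v_1,\dots,v_\ell]$ through derivatives of order $j\le\ell$ along word fields in the second block. By Lemma \ref{lem:cycle}, these have expectation $O_\prec(n^{j}n^{-j/2})$.
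\end{proof}

\subsection{Soft edge and bulk}

\begin{lemma}\label{lem:G}
Let $G$ be built from the first block of a test ensemble, from which a bounded number of rows and columns may be deleted. Let $\mathcal I\subset\R$ be compact, with $0\notin\mathcal I$ if $y_1>1$. Then, simultaneously for $E\in\mathcal I$ and $0<\eta\le1$,
\[
G_{ij}(E+\mathrm i\eta)\prec1+(n\eta)^{-1}.
\]
Every interval $J\subset\mathcal I$ contains $O_\prec(1+n|J|)$ eigenvalues of $H$.
\end{lemma}

\begin{proof}
Suppose first that no entry is frozen. For $\eta=n^{-1+\varepsilon}$, (L1) gives $G_{ii}\prec1$ away from $E=0$. Near $0$, if $y_1=1$, our matrix is a minor of a square one. Deleting an index $k$ replaces $G_{ij}$ by $G_{ij}-G_{ik}G_{kj}/G_{kk}$, so (L2) persists. Hence the spectral measure $\nu_i$ of $H$ at the $i$th basis vector satisfies $\nu_i(J)\prec|J|+1/n$, for all intervals $J$ in a neighbourhood of $\mathcal I$. Summing over $i$ bounds the number of eigenvalues. The bound on $G$ follows from $|G_{ij}(z)|\le\max_i\int|t-z|^{-1}d\nu_i(t)$.

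Freezing changes a bounded number of entries of $H$ by $O_\prec(n^{-1/2})$. A finite resolvent expansion preserves the bound at $\eta=1/n$, and hence the bound on $\nu_i$.
\end{proof}

We also use the Helffer--Sj\"ostrand formula. For $g\in C_c^\infty(\R)$ and Hermitian $A$,
\begin{equation}\label{eq:HS}
g(A)=\frac1\pi\int\bar\partial\tilde g(z)\,(A-z)^{-1}d^2z,
\end{equation}
where $\tilde g$ is supported near the support of $g$, and $|\bar\partial\tilde g(z)|\le C_k|\im z|^k$ for every $k$.

For $E>0$ and $\eta\in\{n^{-2/3},n^{-1}\}$, we have $\sum_if((\phi_i-E)/\eta)=\Tr g((H-\sqrt E)/\eta)$, with $g$ in a bounded subset of $C_c^\infty$. Applying $D_e$ gives entries of $\eta^{-1}g'((H-\sqrt E)/\eta)$. By \eqref{eq:HS}, these are integrals of entries of $G(\sqrt E+\eta z)$ against $\bar\partial\widetilde{g'}$. Further derivatives produce products of such entries, each $O_\prec(1+|\im z|^{-1})$. So every $D^\Gamma$ of the linear statistic is $O_\prec(1)$. The linear statistic itself is $O_\prec(1)$, by Lemma \ref{lem:G} in the bulk and by (L3) at a soft edge. The chain rule gives (R1).

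At a soft edge, $V_k\Phi$ is $n^{2/3}$ times a statistic of the same form, with test functions bounded in $C_c^\infty$. This gives the second part of \eqref{eq:todo} with $\delta=1/3$.

In the bulk put $E_u=E+un^{\delta-1}$, and allow the test function $f(x;u)$ to depend smoothly on $u$. Abbreviate $\langle f\rangle=\sum_if(n(\phi_i-E_u);u)$. Then
\[
V_k\langle f\rangle=n\,v_k(E_u)\langle\partial_xf\rangle+\langle\hat f\rangle,\qquad
\frac{d}{du}\langle f\rangle=-n^{\delta}\langle\partial_xf\rangle+\langle\partial_uf\rangle,
\]
where $\hat f=n\big(v_k(E_u+x/n)-v_k(E_u)\big)\partial_xf$ is bounded with all its derivatives. Eliminate $\langle\partial_xf\rangle$ and integrate by parts in $u$. This shows that $V_k\Phi$ is $n^{1-\delta}$ times a finite sum of statistics of the same form. Iteration gives the second part of \eqref{eq:todo}. In both regimes (R2) now follows from Lemma \ref{lem:R2}(i).

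\subsection{Hard edge}\label{sec:hard}

Let $y_1=1$. Put $Y_2=X_2/n$ in the double Wishart model, and $Y_2=n^{-1/2}I$ in the Wishart model. Define
\[
Y=[X_1\ Y_2],\qquad S=YY^*,\qquad Z=S^{-1}Y,\qquad \Pi=I-Y^*S^{-1}Y .
\]
The matrix $\Pi$ is an orthogonal projection. Subscripts $1,2$ denote blocks, and we set
\[
Q=\Pi_{11},\qquad B=S^{-1}Y_2Y_2^*,\qquad N=X_1Q=Y_2Y_2^*Z_1 .
\]
Apart from $\alpha_1$ eigenvalues equal to $1$, the eigenvalues of $Q$ are
\begin{equation}\label{eq:Qeig}
\frac1{1+n^2\phi_i}\quad\text{(Wishart)},\qquad \frac{1-\phi_i}{1-\phi_i+n^2\phi_i}\quad\text{(double Wishart)}.
\end{equation}

Call a function $A(X)$ \emph{tame} if it and its derivatives are polynomially bounded on the support of $\chi$, and $D^\Gamma A\prec1$ in every test ensemble for every $\Gamma$ in the first block, including $\Gamma=\emptyset$. Call a matrix of dimensions $O(n)$ \emph{flat} if $n$ times its entries are tame. Products of flat matrices are flat, and their traces are tame.

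\begin{lemma}\label{lem:flat}
The matrices $\sqrt n\,N$ and $n^{|\Gamma|_2/2}D^\Gamma Q$ are flat, for every $\Gamma$. If $g$ is smooth and vanishes near $0$, and $M_1,\dots,M_k$ are flat, then $g(Q)$ and its differentials $d^kg(Q)[M_1,\dots,M_k]$ are flat.
\end{lemma}

\begin{proof}
Let $r_j=\sqrt n$ for columns of $X_1$, and $r_j=1$ for columns of $Y_2$. We first prove
\begin{equation}\label{eq:entries}
(S^{-1})_{ii'},\qquad r_jZ_{ij},\qquad r_jr_{j'}\Pi_{jj'},\qquad nB_{ii'},\qquad n^{3/2}N_{ij}\quad\text{are all }O_\prec(1).
\end{equation}
Since $ZZ^*=S^{-1}$ and $0\le\Pi\le I$, the bounds involving columns of $Y_2$ follow from the others by Cauchy--Schwarz. In the Wishart model, the blocks of $G(\mathrm i/n)$ are $\mathrm iS^{-1}$, $\sqrt nZ_1$, $\sqrt nZ_1^*$ and $\mathrm inQ$. Also $B=S^{-1}/n$ and $N=Z_1/n$. So \eqref{eq:entries} follows from Lemma \ref{lem:G}.

In the double Wishart model we claim that, with high probability,
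\begin{equation}\label{eq:sandwich}
c(W_1+1/n)\le S\le C(W_1+1/n).
\end{equation}
The upper bound is clear. For the lower bound, consider the spectral subspace of $W_1$ for $[0,n^{-1/2}]$. It is independent of $X_2$, and has dimension $O_\prec(n^{1/4})$ by Lemma \ref{lem:G}. In an orthonormal basis of this subspace, $W_2-m_2I$ has entries $O_\prec(\sqrt n)$. Hence $|X_2^*u_0|^2\ge n|u_0|^2/2$ for all $u_0$ in it. Write $u=u_0+u_1$, with $u_1$ in the orthogonal complement. Then
\[
|u_1|^2\le\sqrt n\,u^*Su,\qquad \tfrac n2|u_0|^2\le2|X_2^*u|^2+2|X_2^*u_1|^2\le2n^2u^*Su+Cn|u_1|^2 .
\]
So $S\ge c/n$, and \eqref{eq:sandwich} follows. It implies $S^{-1}\le C(W_1+1/n)^{-1}$ and $Q\le C(I+nX_1^*X_1)^{-1}$. By positivity, the bounds on $S^{-1}$ and $Q$ follow from the Wishart case. They remain valid after a bounded number of rows and columns are deleted.

For $B$, let $\mathsf r$ be a set of one or two rows, and let $\Pi'$ be the projection defined without them. Then $Z_{\mathsf r}=(S^{-1})_{\mathsf{rr}}Y_{\mathsf r}\Pi'$, so
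\[
B_{\mathsf{rr}}=(S^{-1})_{\mathsf{rr}}\big(X_{1,\mathsf r}\,\Pi'_{12}\,Y_{2,\mathsf r}^*+Y_{2,\mathsf r}\,\Pi'_{22}\,Y_{2,\mathsf r}^*\big).
\]
The second term in the bracket is $O_\prec(1/n)$. The first is a bilinear form in independent vectors. It is $O_\prec(n^{-1}\|\Pi'_{12}\|_{\rm HS})$, and $\|\Pi'_{12}\|_{\rm HS}^2\le\Tr\Pi'_{11}\prec1$.

For $Z_1$ and $N$, let $\mathsf x$ be the $j$th column of $X_1$, and let the subscript $(j)$ denote its deletion. By the Sherman--Morrison formula, the $j$th columns of $Z_1$ and $N$ are $Q_{jj}S_{(j)}^{-1}\mathsf x$ and $Q_{jj}B_{(j)}^*\mathsf x$. By independence, their entries are $O_\prec(n^{-1}n^{1/2})$ and $O_\prec(n^{-1}n^{-1/2})$. This proves \eqref{eq:entries}.

Under a variation $\dot Y$ of $Y$,
\[
(S^{-1})^{\textstyle\cdot}=-S^{-1}\dot YZ^*-Z\dot Y^*S^{-1},\qquad
\dot Z=S^{-1}\dot Y\Pi-Z\dot Y^*Z,\qquad
\dot\Pi=-\Pi\dot Y^*Z-Z^*\dot Y\Pi .
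\]
If only $X_1$ varies, then also
\[
\dot B=-S^{-1}\dot X_1N^*-Z_1\dot X_1^*B,\qquad \dot N=B^*\dot X_1Q-N\dot X_1^*Z_1 .
\]
So the operators $r_j\,\partial/\partial Y_{ij}$ and their conjugates map the first three families in \eqref{eq:entries} to sums of at most two products of such quantities. These operators are $D_e$ in the first block and $\sqrt nD_e$ in the second. In the first block the same holds for all five families. This proves the first assertion.

For the second, write
\[
(Q-z)^{-1}=-z^{-1}I-z^{-2}Q+z^{-2}Q(Q-z)^{-1}Q .
\]
The columns of $Q$ have norm $O_\prec(n^{-1/2})$. For bounded $z$ away from $0$, the last two terms therefore have entries $O_\prec(n^{-1}|\im z|^{-1})$. Any product of resolvents and at least one flat matrix then has entries $O_\prec(n^{-1}|\im z|^{-C})$. Now differentiate \eqref{eq:HS}. When no derivative is taken, the term $-z^{-1}I$ contributes $g(0)I=0$.
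\end{proof}

By \eqref{eq:Qeig}, $\sum_if(n^2\phi_i)=\Tr g(Q)-\alpha_1f(0)$, where $g$ vanishes near $0$ and is smooth uniformly in $n$. Lemma \ref{lem:flat} and the chain rule give $D^\Gamma\Phi\prec n^{-|\Gamma|_2/2}$ for every hard-edge statistic $\Phi$. Each $V_k\Phi$ is again such a statistic, with uniformly smooth test functions, so $V_{k_1}\cdots V_{k_\ell}\Phi\prec1$. Lemma \ref{lem:R2} now gives \eqref{eq:todo} with $\delta=1$. This completes the proof of Theorem \ref{thm:main}. \qed

\section{Proof of Proposition \ref{prop:explicit}}

The operators do not depend on the statistic, so we can identify them on power sums. The calculation reproduces the fourth cumulant terms in the central limit theorems of \cite{LP,Zheng}. All formulas in this section are read coefficientwise in $1/z$. Put
\[
\mathcal L(z)=-\sum_{j\ge1}\frac{\bar s_j}{jz^j},\qquad
\mathsf I_k(z)=\int\frac{t^{k-1}\sigma(t)}{t-z}\,d\rho(t),\qquad
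\Lambda(\Phi)=\sum_{1\le k<L}\E_0[\mathcal E_k(\chi\Phi)],
\]
with $L$ large. Thus $\mathcal L(z)$ is the centred version of $\sum_i\log(1-\phi_i/z)$. Write $\U_1=\sum u_kV_k$. Up to single fields $V_k$, write $\U_2=\sum u_{kl}V_kV_l$ with $u_{kl}=u_{lk}$. By \eqref{eq:hk}, \eqref{eq:coef} and $\bar s_j\prec1$,
\begin{equation}\label{eq:ident}
\Lambda(\mathcal L(z))\to\sum u_k\mathsf I_k(z),\qquad
\Lambda(\mathcal L(z)\mathcal L(z'))\to2\sum u_{kl}\,\mathsf I_k(z)\mathsf I_l(z').
\end{equation}
The $\mathsf I_k$ are linearly independent, so these limits determine $u_k$ and $u_{kl}$.

We now compute the limits directly. Apply \eqref{eq:test} and \eqref{eq:gain} with $\theta=1/10$. A bundle of four edges with two new endpoints gains $n^{-\theta}$, and any other bundle gains at least $n^{-4\theta}$. So only one or two vertex-disjoint bundles of four edges contribute to the limits.

Let $A(z)=d_0I+n^{-1}\sum_ad_aW_a$. Take $(d_0,d_1)=(1,-1/z)$ in the Wishart model, and $(d_0,d_1,d_2)=(0,1-1/z,1)$ in the double Wishart model. Then $\sum_i\log(1-\phi_i/z)=\log\det A(z)-\log\det A(\infty)$. Put
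\[
h=\lim n^{-1}\Tr A^{-1},\qquad \omega_a=\frac{d_ah}{1+d_ah}.
\]
If $\mathsf x$ is column $j$ of block $a$, then $\det A=(1+d_a\mathsf x^*A_{(j)}^{-1}\mathsf x/n)\det A_{(j)}$. By Gaussian concentration and invariance, both $\mathsf x^*A_{(j)}^{-1}\mathsf x/n$ and $(A_{(j)}^{-1})_{ii}$ are within $O_\prec(n^{-1/2})$ of a deterministic sequence tending to $h$. The mixed terms, which involve two different vectors among the basis vectors and the deleted columns divided by $\sqrt n$, are $O_\prec(n^{-1/2})$.

Hence adding $\sqrt n\,\varepsilon$ to one entry of block $a$ changes $\mathcal L(z)$ by
\[
\log\frac{1+\omega_a(z)|\varepsilon|^2}{1+\omega_a(\infty)|\varepsilon|^2}
=\big(\omega_a(z)-\omega_a(\infty)\big)|\varepsilon|^2-\tfrac12\big(\omega_a(z)^2-\omega_a(\infty)^2\big)|\varepsilon|^4+\cdots .
\]
The error in each Taylor coefficient is a deterministic $o(1)$ plus $O_\prec(n^{-1/2})$. For two entries in different rows and columns the changes add, with the same accuracy.

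A bundle of four edges sends $|\varepsilon|^4$ to $\kappa_a/n^2$, and block $a$ has $(y_a+o(1))n^2$ positions. Using $\E_0\mathcal L=0$, we obtain
\begin{align}
\Lambda(\mathcal L(z))&\to\mathsf m(z):=-\tfrac12\sum_a\kappa_ay_a\big(\omega_a(z)^2-\omega_a(\infty)^2\big),\label{eq:mean}\\
\Lambda(\mathcal L(z)\mathcal L(z'))&\to\mathsf m(z)\mathsf m(z')+\sum_a\kappa_ay_a\big(\omega_a(z)-\omega_a(\infty)\big)\big(\omega_a(z')-\omega_a(\infty)\big).\label{eq:cov}
\end{align}

The Sherman--Morrison formula gives $y_a\omega_a=\lim n^{-2}\Tr(d_aW_aA^{-1})$. Consequently $d_0h+\sum_ay_a\omega_a=1$, and
\[
\omega_1-\omega_1(\infty)=\mathsf I_1/y_1,\qquad \omega_2-\omega_2(\infty)=-\mathsf I_1/y_2 .
\]
In the Wishart model, $\omega_1(\infty)=0$, and eliminating $h$ gives $z\omega_1=(y_1\omega_1-1)(1-\omega_1)$. In the double Wishart model, $\omega_a(\infty)=1/y$ and $z(\omega_1-\omega_2)+\omega_2(1-\omega_1)=0$. Since $\mathsf I_2-z\mathsf I_1$ is constant and the $\mathsf I_k$ vanish at infinity, these equations become, respectively,
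\[
\mathsf I_1^2=(1+y_1)\mathsf I_1-\mathsf I_2,\qquad
\mathsf I_1^2=\Big(y_1+\frac{y_2-y_1}{y}\Big)\mathsf I_1-y\,\mathsf I_2 .
\]
By \eqref{eq:mean}, $\mathsf m=-\frac\kappa2\mathsf I_1^2$ in the first model, and $\mathsf m=-\frac\kappa2\mathsf I_1^2+\frac{\kappa_2-\kappa_1}{y}\mathsf I_1$ in the second. Comparison with \eqref{eq:ident} gives $\U_1$. The limit \eqref{eq:cov} equals $\mathsf m(z)\mathsf m(z')+\kappa\,\mathsf I_1(z)\mathsf I_1(z')$, which gives the statement about $\U_2$. \qed

\section{Proof of Theorem \ref{thm:cdf}}

Conditions (R1) and (R2) concern only expectations. We show that under (D) they hold for statistics that vary on an arbitrarily small polynomial scale. We keep the notation of Section \ref{sec:hard}.

\subsection{Integration by parts}

\begin{lemma}\label{lem:ibp}
Assume {\rm(D)}. Let $\Theta$ be a smooth function on self-adjoint $m_1\times m_1$ matrices. Suppose that $|\Theta|\le1$, and that its derivatives of each order are bounded by a power of $n$. Suppose also that, for a fixed real $g\in C_c^\infty((0,1))$ and all self-adjoint $A$ and $M$,
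\begin{equation}\label{eq:window}
d\Theta(A)[M]=d\Theta(A)[g(A)Mg(A)].
\end{equation}
Then, for tame $R$ and flat self-adjoint $M_1,\dots,M_k$, in every test ensemble,
\begin{equation}\label{eq:ibp}
\E\big[\chi R\;d^k\Theta(Q)[M_1,\dots,M_k]\big]\prec1 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: splitting the entries.} By (D), both $\mu_1$ and $\gamma$ dominate $\epsilon\varrho$, for some $\epsilon>0$ and a standard smooth bump density $\varrho$. Every derivative of $\varrho$, divided by $\varrho$, has all moments under $\varrho$. To each unfrozen position $p$ of $X_1$ attach a mark $\tau_p\in\{0,1\}$, as follows. The pairs $(X_p,\tau_p)$ are independent, $\PP(\tau_p=1)=\epsilon$, and $X_p$ has density $\varrho$ given $\tau_p=1$.

In this proof, tame functions may depend polynomially on the marks. We count $\sqrt n\,\partial/\partial\tau_p$ among the derivatives in the definition of tameness, and there allow frozen positions to carry any constant marks in $[0,1]$. We prove \eqref{eq:ibp} for this larger class, in ensembles whose frozen marks are $0$.

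We need the following averaging property:
\begin{equation}\label{eq:FA}
\text{if the $R_p$ are tame, then so is }\ \Sigma=n^{-3/2}\sum_p(1-\tau_p/\epsilon)R_p .
\end{equation}
Derivatives of $\Sigma$ are sums of the same form, plus terms that are $O_\prec(1/n)$. So it suffices to bound $\E|\chi\Sigma|^{2r}$. Expand the power. Consider a term in which $s$ unfrozen positions occur exactly once. At such a position, $1-\tau_p/\epsilon$ is centred. We may therefore subtract, from the product of the remaining factors, its value at $(X_p,\tau_p)=(0,0)$. The resulting $s$-fold difference is an integral of derivatives of order $s$, so the term is $O_\prec(n^{-s/2})$. There are $O(n^{2s+(2r-s)})$ such terms. Since $s\le2r$, the total is $O_\prec(n^{-3r+2r+s/2})=O_\prec(1)$. This proves \eqref{eq:FA}.

\emph{Step 2: passing to derivatives in the marked entries.} We use induction on $k$, the case $k=0$ being trivial. Call a term \emph{lower} if it has the form in \eqref{eq:ibp} with fewer than $k$ derivatives.

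Differentiate \eqref{eq:window} $k-1$ times in $A$, and use Lemma \ref{lem:flat}. This shows that replacing $M_i$ by $g(Q)M_ig(Q)$ changes \eqref{eq:ibp} only by lower terms. Choose $g_1,g_2\in C_c^\infty((0,1))$, equal to $1/(b(1-b))$ and $1/b$ on the support of $g$. Define variations of $X_1$ by
\[
\zeta_i=-\tfrac12\,N\,g_1(Q)\,M_i\,g_2(Q).
\]
By Lemma \ref{lem:flat}, the entries of $n^{3/2}\zeta_i$ are tame. We have $dQ[\zeta]=-Z_1^*\zeta Q-Q\zeta^*Z_1$ and $Z_1^*N=(I-Q)Q$. Hence
\[
g(Q)\,dQ[\zeta_i]\,g(Q)=g(Q)M_ig(Q),
\]
and we may replace $M_i$ by $dQ[\zeta_i]$, up to lower terms.

Put $(\zeta_i^\circ)_p=\tau_p(\zeta_i)_p/\epsilon$. By \eqref{eq:FA}, $dQ[\zeta_i-\zeta_i^\circ]$ is $n^{-1/2}$ times a flat matrix. The differential of $Q$ of order $l$, evaluated on vectors $\zeta_i^\circ$, is also flat. Indeed, it is $n^{-2l}$ times a sum of $O(n^{2l})$ flat matrices multiplied by marks, and a derivative falling on one of these marks removes a summation. By the chain rule, the left side of \eqref{eq:ibp} therefore equals
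\begin{equation}\label{eq:marked}
\E\big[\chi R\;d^k(\Theta\circ Q)(X)[\zeta_1^\circ,\dots,\zeta_k^\circ]\big],
\end{equation}
plus lower terms, plus $n^{-1/2}$ times finitely many terms of the original form. Any term of the original form is $O_\prec(n^C)$, with $C$ depending only on $k$ and $\Theta$. After finitely many repetitions, it thus remains to bound terms of the form \eqref{eq:marked}.

\emph{Step 3: integration by parts.} Condition on the marks and on all entries except the marked ones. The marked entries are then i.i.d.\ with density $\varrho$. Let $\mathbf e$ run over $k$-tuples of their real coordinates. Then \eqref{eq:marked} equals $n^{-3k/2}\,\E\sum_{\mathbf e}R_{\mathbf e}\,\partial_{\mathbf e}(\Theta\circ Q)$, where each $R_{\mathbf e}$ is $\chi$ times a tame function. Let $\partial_e^*$ be the adjoint of $\partial_e$ with respect to $\varrho$, and put $\Xi_{\mathbf e}=\partial_{e_1}^*\cdots\partial_{e_k}^*R_{\mathbf e}$. Since $|\Theta|\le1$, it suffices to show that
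\[
\E\Big|\sum_{\mathbf e}\Xi_{\mathbf e}\Big|^2\prec n^{3k}.
\]
Consider $\E[\Xi_{\mathbf e}\overline{\Xi_{\mathbf e'}}]$, and suppose that $s$ positions occur exactly once in $(\mathbf e,\mathbf e')$. For each of them, move its operator $\partial^*$ to the other factor. There it becomes a derivative, which commutes with the operators at other positions and falls on $R_{\mathbf e}$ or $R_{\mathbf e'}$. By H\"older's inequality, the expectation is $O_\prec(n^{-s/2})$. There are $O(n^{2k+s})$ such pairs, and $2k+s/2\le3k$.
\end{proof}

\subsection{Conclusion}

Fix a large $C_0$, and put $\eta=n^{-C_0}$. Take smooth functions $f,\Psi$ with values in $[0,1]$, as follows: $f=1$ on $(-\infty,0]$ and $f=0$ on $[1,\infty)$; $\Psi=0$ on $(-\infty,j-1]$ and $\Psi=1$ on $[j,\infty)$. Define
\[
\Phi_x=\Psi\Big(\sum_if\big((n^2\phi_i-x)/\eta\big)\Big),\qquad\text{so that}\qquad
\Phi_{x-\eta}\le\mathbf 1(n^2\phi_j\le x)\le\Phi_x .
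\]
By \eqref{eq:Qeig}, $\Phi_x=\Theta(Q)$ with $\Theta(A)=\Psi(\Tr f_1(A)-\alpha_1)$. For $x$ in a compact subset of $(0,\infty)$, the derivative $f_1'$ is supported in a fixed compact subset of $(0,1)$. So \eqref{eq:window} holds for any $g$ equal to $1$ on that set.

By the chain rule and Lemmas \ref{lem:flat} and \ref{lem:ibp},
\[
\E D^\Gamma(\chi\Phi_x)\prec n^{-|\Gamma|_2/2}
\]
in every test ensemble. On the support of $f_1'$, each $V_k$ moves the eigenvalues of $Q$ along a vector field that is smooth uniformly in $n$. Hence $V_{k_1}\cdots V_{k_\ell}\Phi_x$ is a finite sum of terms $d^l\Theta(Q)[g_1(Q),\dots,g_l(Q)]$, with the $g_i$ bounded in $C_c^\infty((0,1))$. Lemma \ref{lem:ibp} gives
\begin{equation}\label{eq:Vsharp}
\E_t[V_{k_1}\cdots V_{k_\ell}\Phi_x]\prec1 .
\end{equation}
By Lemma \ref{lem:R2}, $\chi\Phi_x$ is $\frac14$-regular, whatever the value of $C_0$. Proposition \ref{prop:edge} with $L=16K$ now gives
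\[
\E\,\Phi_x=\sum_{k<L}\sum_\lambda c_{k,\lambda}\,\E_0[q_\lambda\Phi_x]+O_\prec(n^{-K}).
\]

It remains to remove the smoothing. For a smooth function $\psi$ we have $V_k\psi(\phi_j)=v_k(\phi_j)\psi'(\phi_j)$ almost everywhere. It follows that, for every symmetric polynomial $q$,
\[
\E_0\big[(V_k^*q)\,\mathbf 1(\phi_j\le t)\big]=-v_k(t)\,\frac{d}{dt}\E_0\big[q\,\mathbf 1(\phi_j\le t)\big].
\]
Therefore
\begin{equation}\label{eq:dual}
\E_0\big[q_\lambda\mathbf 1(n^2\phi_j\le x)\big]=\hat V_{\lambda_{\ell(\lambda)}}\cdots\hat V_{\lambda_1}F_n^0(x),\qquad
\hat V_k=-n^2v_k(x/n^2)\frac{d}{dx}.
\end{equation}
The $q_\lambda$ have polynomially bounded second moments. In particular, the density of $F_n^0$ is polynomially bounded on compact subsets of $(0,\infty)$. By Cauchy--Schwarz, if $C_0$ is large enough, then $\E_0[q_\lambda\Phi_x]$ and $\E_0[q_\lambda\Phi_{x-\eta}]$ both differ from \eqref{eq:dual} by $O(n^{-K})$, for any given finite set of $\lambda$.

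Taking $\lambda=(1,\dots,1)$ and using \eqref{eq:Vsharp}, we see that every derivative of $F_n^0$ is $O_\prec(1)$. We also obtain
\[
F_n(x)=\sum_{k<L}\sum_\lambda c_{k,\lambda}(n)\,\hat V_{\lambda_{\ell(\lambda)}}\cdots\hat V_{\lambda_1}F_n^0(x)+O_\prec(n^{-K}).
\]
Expanding in $1/n$ defines the operators $\mathcal D_k$. Finally, $\hat V_1=-\vartheta+O(n^{-2})$, and $\hat V_k=O(n^{-2})$ for $k\ge2$. When $y_1=1$, Proposition \ref{prop:explicit} shows that the coefficient of $V_1$ in $\U_1$ is $-\kappa_1$ in both models. Together with the form of $\U_2$, this gives the stated $\mathcal D_1$ and $\mathcal D_2$. \qed

\end{document}
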